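\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openp}[theorem]{Problem}

\newcommand{\Kd}{\mathscr K^d}
\newcommand{\Ktwo}{\mathscr K^2}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rtwo}{\mathbb R^2}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NC}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\up}{^{\uparrow}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

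\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Planar integer-valued valuations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Ilienko, Molchanov and
  Vison\`a which identifies the monotone $\sigma$-continuous
  integer-valued valuations in the plane with the admissible signed
  sums of Euler characteristics. The proof does not use Eggleston's
  theorem on $m$-convex sets. Beyond elementary convexity, it needs
  only Dilworth's theorem on chains in a partially ordered set.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Write $\Kd$ for the family of compact convex subsets of $\Rd$, the
empty set included, and call its members convex bodies. A
\emph{valuation} is a function $\phi\colon\Kd\to\R$ such that
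$\phi(\emptyset)=0$ and
\[
  \phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)
\]
whenever $K$, $L$ and $K\cup L$ belong to $\Kd$; the standard
reference is \cite[Chapter~6]{S14}. It is \emph{monotone} if
$K\subset L$ implies $\phi(K)\le\phi(L)$, and
\emph{$\sigma$-continuous} if $\phi(K_n)\to\phi(K)$ for every sequence
of convex bodies $K_n$ decreasing to $K$. The Euler characteristic
$\chi(K)=\1\{K\ne\emptyset\}$ has all these properties.

The classical structure theorems, such as those of Hadwiger and
McMullen, concern valuations invariant under a group of motions.
Ilienko, Molchanov and Vison\`a \cite{IMV25} found a structure theorem
in which integrality takes the place of invariance. They proved that
the monotone $\sigma$-continuous valuations $\Ktwo\to\Z$ are exactly
the locally finite sums of terms $\pm\chi(\cdot\cap C)$ with closed
convex sets $C$ whose normal cones satisfy an inequality called
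admissibility. This result supports a conjectured integral
representation of much more general valuations, see \cite{IMV26}.

The proof in \cite{IMV25}, which is the only one we know of, studies
the support $\{x\colon\phi(\{x\})\ge1\}$ inside a window $W$. An
inductive partition into four polygons shows that the support does not
contain $4^{2\phi(W)}$ mutually invisible points. Eggleston's theorem
\cite{E74} then splits the support into finitely many convex sets, and
the representation is built by a further induction over the
intersections of these sets. Eggleston's theorem is a substantial
result in its own right, as it deals with arbitrary compact planar
sets; see \cite{BK76,MV99,PS90} for its quantitative versions.

In this paper, we avoid the support altogether. Each point $x$ of a
square $W$ is the intersection of two vertical segments $x\dn$ and
$x\up$, which join it to the bottom and to the top of $W$. By
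additivity and symmetry, it is enough to understand the function
$x\mapsto\phi(x\dn)$. Its superlevel sets are regions above graphs,
and this makes both geometric steps easy. Cutting along a vertical
line shows that such a set has at most $\phi(W)$ mutually invisible
points. On its lower boundary, with countably many points removed,
visibility from left to right is a partial order, so Dilworth's
theorem \cite{D50} supplies the convex pieces. All levels are treated
at once. We also shorten the converse implication: the step-by-step
enlargement of convex bodies in \cite{IMV25} is replaced by the
minimization of one strictly convex function.

Several ingredients are taken from earlier work. The reduction to
singletons, the proof that admissibility is necessary, the gluing along
the integer grid, and the idea of bounding the number of invisible
points by additivity all come from \cite{IMV25}. Our covering result,
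Lemma~\ref{lem:cover}, is a form of a theorem of Breen and Kay
\cite{BK76} on sets that are star-shaped about a point of a supporting
line, with that point moved to infinity. Obtaining convex covers from
chains is a known technique for polygons, see \cite{BKMP23} and
\cite[Section~3.4]{B24}. Counting minimizers is the convex case of the
familiar Morse-type computation of the Euler characteristic; compare
the index function in \cite[Chapter~4]{S14}. What is new is the passage
from points to vertical segments, the resulting
Lemma~\ref{lem:invis}, and the derivation of monotonicity from the
function \eqref{eq:g}. Of the results just cited, only Dilworth's
theorem is used without proof.

Section~\ref{sec:prelim} contains two propositions valid in every
dimension. The planar theorem is stated and proved in
Section~\ref{sec:planar}, and Section~\ref{sec:oproblems} comments on
higher dimensions.

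\section{Preliminaries on sums of Euler characteristics}
\label{sec:prelim}

We begin with the reduction to singletons
\cite[Proposition~2.3]{IMV25}, and recall its proof by bisection.

\begin{proposition}
  \label{prp:points}
  An integer-valued $\sigma$-continuous valuation on $\Kd$ is
  determined by its values on singletons.
\end{proposition}
\begin{proof}
  Let $\psi$ be the difference of two such valuations that agree on
  singletons, and suppose that $\psi(K)\ne0$. If a hyperplane $H$
  bounds the closed half-spaces $H^-$ and $H^+$, then
  \[
    \psi(K)=\psi(K\cap H^-)+\psi(K\cap H^+)-\psi(K\cap H),
  \]
  so $\psi$ is nonzero on one of the three pieces. Pass to that piece
  and repeat, halving the width in each coordinate direction in turn.
  This gives nonempty bodies $K_n$ that decrease to a singleton
  $\{x\}$ and satisfy $|\psi(K_n)|\ge1$. But
  $\psi(K_n)\to\psi(\{x\})=0$, a contradiction.
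\end{proof}

A finite or countable indexed family of sets is \emph{locally finite}
if each convex body hits only finitely many of its members. The family
may be empty and may contain repetitions. Given two locally finite
families $(C_n^+)$ and $(C_n^-)$ of nonempty closed convex sets in
$\Rd$, put
\begin{equation}
  \label{eq:repr}
  \phi(K)=\sum_n\chi(K\cap C_n^+)-\sum_n\chi(K\cap C_n^-),
  \quad K\in\Kd.
\end{equation}
This is always an integer-valued $\sigma$-continuous valuation.
Indeed, by local finiteness it suffices to consider a single term
$\chi(\cdot\cap C)$. It is $\sigma$-continuous by compactness. It is
additive because, if $K\cup L$ is convex and $C$ hits both $K$ and
$L$, the connectedness of $(K\cup L)\cap C$ forces $C$ to hit
$K\cap L$.

The \emph{normal cone} of a closed convex set $C$ at $x\in C$ is
\[
  \NC_C(x)=\{u\in\Rd\colon\langle u,y-x\rangle\le0
  \text{ for all }y\in C\},
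\]
and we set $\NC_C(x)=\emptyset$ if $x\notin C$.

\begin{definition}[\cite{IMV25}]
  The family $(C_n^-)$ is \emph{admissible} with respect to $(C_n^+)$
  if the number
  \[
    \nu(x,u)=\sum_n\1_{\NC_{C_n^+}(x)}(u)-\sum_n\1_{\NC_{C_n^-}(x)}(u)
  \]
  is nonnegative for all $x,u\in\Rd$.
\end{definition}

\begin{proposition}
  \label{prp:mono}
  The valuation \eqref{eq:repr} is monotone if and only if $(C_n^-)$
  is admissible with respect to $(C_n^+)$.
\end{proposition}
\begin{proof}
  Throughout the proof, $C$ ranges over the members of the two
  families.

  \smallskip\noindent
  \emph{Sufficiency.} Let $g\colon\Rd\to\R$ be differentiable and
  strictly convex, with compact sublevel sets. Each $C$ contains
  exactly one minimizer of $g|_C$, and this is the only point $x$ with
  $-\nabla g(x)\in\NC_C(x)$. The set $\{g\le t\}$ hits $C$ if and only
  if it contains this point. Summing over $C$ with signs gives
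  \begin{equation}
    \label{eq:morse}
    \phi(\{g\le t\})=\sum_{x\colon g(x)\le t}\nu\bigl(x,-\nabla g(x)\bigr),
  \end{equation}
  with finitely many nonzero terms. By admissibility,
  \eqref{eq:morse} is nonnegative and non-decreasing in $t$.

  Now let $\emptyset\ne K\subset L$ be convex bodies. By local
  finiteness, there is a $\delta>0$ such that their closed
  $\delta$-neighbourhoods $K^\delta$ and $L^\delta$ hit the same sets
  $C$ as $K$ and $L$, respectively. Take
  \begin{equation}
    \label{eq:g}
    g(x)=\|x\|^2+a\dist(x,K)^2+b\dist(x,L)^2,
  \end{equation}
  after choosing, in this order,
  \[
    s=\max_{x\in K}\|x\|^2,\quad a>\frac s{\delta^2},\quad
    t=\max_{x\in L}\bigl(\|x\|^2+a\dist(x,K)^2\bigr),\quad
    b>\frac t{\delta^2}.
  \]
  The squared distance to a nonempty convex body is convex and
  differentiable, so \eqref{eq:morse} applies to $g$. By the choice of
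  the constants, $s\le t$ and
  \[
    K\subset\{g\le s\}\subset K^\delta,\qquad
    L\subset\{g\le t\}\subset L^\delta.
  \]
  Hence
  $\phi(\emptyset)=0\le\phi(K)=\phi(\{g\le s\})\le\phi(\{g\le t\})=\phi(L)$.

  \smallskip\noindent
  \emph{Necessity.} Fix $x,u\in\Rd$ and a closed ball $B$ centred at
  $x$ that hits only those $C$ which contain $x$. For $\eps>0$, let
  $D_\eps=\{y\in B\colon\langle u,y-x\rangle\ge\eps\}$, and consider
  any of the finitely many sets $C$ containing $x$. If
  $u\in\NC_C(x)$, then $C$ misses $D_\eps$. Otherwise, $C$ contains a
  segment $[x,y]$ with $\langle u,y-x\rangle>0$, and so hits $D_\eps$
  for all small $\eps$. Thus $\nu(x,u)=\phi(B)-\phi(D_\eps)\ge0$ for
  small $\eps$.
\end{proof}

\section{The representation of planar valuations}
\label{sec:planar}

We now state the result of \cite[Theorem~3.2]{IMV25} in full.

\begin{theorem}
  \label{thm:main}
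  A function $\phi\colon\Ktwo\to\Z$ is a monotone $\sigma$-continuous
  valuation if and only if it has the form \eqref{eq:repr}, where
  $(C_n^+)$ and $(C_n^-)$ are locally finite families of nonempty
  closed convex sets and $(C_n^-)$ is admissible with respect to
  $(C_n^+)$. Another such pair $(\widetilde C_n^+)$,
  $(\widetilde C_n^-)$ yields the same valuation if and only if
  \begin{equation}
    \label{eq:ind}
    \sum_n\1_{C_n^+}-\sum_n\1_{C_n^-}
    =\sum_n\1_{\widetilde C_n^+}-\sum_n\1_{\widetilde C_n^-}
    \quad\text{on }\Rtwo.
  \end{equation}
\end{theorem}

The proof rests on two lemmas. Write points as $x=(x_1,x_2)$, and fix
a closed square $W$ with sides parallel to the axes. For $A\subset W$,
let
\begin{align*}
  A\dn&=\{y\in W\colon y_1=x_1\text{ and }y_2\le x_2
        \text{ for some }x\in A\},\\
  A\up&=\{y\in W\colon y_1=x_1\text{ and }y_2\ge x_2
        \text{ for some }x\in A\}.
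\end{align*}
Both operations take convex bodies to convex bodies. We abbreviate
$\{x\}\dn$ and $\{x\}\up$ to $x\dn$ and $x\up$. A subset $P$ of a set
$F$ is an \emph{invisibility set} in $F$ if $[x,y]\not\subset F$ for
all distinct $x,y\in P$.

\begin{lemma}
  \label{lem:invis}
  Let $\phi\colon\Ktwo\to\Z$ be a monotone $\sigma$-continuous
  valuation, let $j\ge1$ be an integer, and put
  \[
    F_j=\{x\in W\colon\phi(x\dn)\ge j\}.
  \]
  Then $F_j$ is closed, $F_j\up=F_j$, and every invisibility set in
  $F_j$ has at most $\phi(W)$ points.
\end{lemma}
\begin{proof}
  Monotonicity gives $F_j\up=F_j$. If $x\in\cl F_j$ and $B_n$ is the
  closed disk of radius $1/n$ centred at $x$, then
  $\phi((B_n\cap W)\dn)\ge j$, again by monotonicity. These bodies
  decrease to $x\dn$, so $x\in F_j$.

  For the last claim, it suffices to show that every nonempty finite
  invisibility set $P$ in $F_j$ satisfies
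  \begin{equation}
    \label{eq:count}
    \phi\bigl((\conv P)\dn\bigr)\ge\card P+j-1.
  \end{equation}
  We use induction on $\card P$. For a single point, this is the
  definition of $F_j$. Let $\card P\ge2$. Since $F_j\up=F_j$, no two
  points of $P$ lie on a vertical line. Hence the upper boundary of
  $\conv P$ contains a segment $[x,y]$ with $x,y\in P$ and $x_1<y_1$.
  Pick $z\in[x,y]\setminus F_j$. The vertical line through $z$ cuts
  $K=(\conv P)\dn$ into two convex bodies $K^-$ and $K^+$, and
  $K^-\cap K^+=z\dn$ because $z$ lies on the upper boundary. As $z\dn$
  misses $F_j$, the sets $P^\pm=P\cap K^\pm$ partition $P$. Both are
  nonempty, and $(\conv P^\pm)\dn\subset K^\pm$. The induction
  hypothesis, monotonicity and the bound $\phi(z\dn)\le j-1$ give
  \begin{align*}
    \phi(K)&=\phi(K^-)+\phi(K^+)-\phi(z\dn)\\
    &\ge(\card P^-+j-1)+(\card P^++j-1)-(j-1)=\card P+j-1.\qedhere
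  \end{align*}
\end{proof}

For the second lemma, we recall Dilworth's theorem
\cite[Theorem~1.1]{D50}: if every antichain of a finite or infinite
partially ordered set has at most $k$ elements, where $k<\infty$, then
the set is a union of $k$ (possibly empty) chains.

\begin{lemma}
  \label{lem:cover}
  Let $F\subset W$ be closed with $F\up=F$. If every invisibility set
  in $F$ has at most $k$ points, where $k<\infty$, then $F$ is a union
  of $k$ convex bodies.
\end{lemma}
\begin{proof}
  Let $\Gamma$ consist of the lowest points of the nonempty vertical
  sections of $F$, so that $F=\Gamma\up$. For $x,y\in\Gamma$, write
  $x\prec y$ if $x_1<y_1$ and $[x,y]\subset F$. Call $y\in\Gamma$ a
  \emph{peak} if transitivity fails at $y$, that is, if
  $x\prec y\prec z$ and $x\not\prec z$ for some $x,z\in\Gamma$.

  There are at most countably many peaks. Indeed, for $x,y,z$ as
  above, the slope of $[x,y]$ exceeds that of $[y,z]$, since otherwise
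  $[x,z]\subset([x,y]\cup[y,z])\up\subset F$. Take a rational $q$
  strictly between the two slopes, and rationals $a,b$ with
  $x_1<a<y_1<b<z_1$. The function $p\mapsto p_2-qp_1$ attains its
  maximum on the broken line $[x,y]\cup[y,z]$ only at $y$. The set
  $\{p\in\Gamma\colon a\le p_1\le b\}$ lies on or below this broken
  line, so $y$ is the unique maximizer on this set as well. Thus the
  triple $(q,a,b)$ determines $y$.

  Let $\Gamma_0$ be $\Gamma$ with the peaks removed. On $\Gamma_0$,
  the relation $\prec$ is a strict partial order, and its antichains
  are invisibility sets in $F$. By Dilworth's theorem, $\Gamma_0$ is a
  union of chains $\Gamma_1,\dots,\Gamma_k$. For $1\le i\le k$, each
  point of $\conv\Gamma_i$ lies in a possibly degenerate triangle with
  vertices in $\Gamma_i$, and hence on or above one of its sides.
  These sides are contained in $F$, so $\conv\Gamma_i\subset F$.
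  Therefore, the convex bodies $C_i=(\cl\conv\Gamma_i)\up$ are subsets
  of $F$.

  Their union $U$ is closed and contains $\Gamma_0\up$, that is, all
  points of $F$ off the countably many vertical lines through the
  peaks. A peak $y$ is an endpoint of a non-vertical segment
  $[x,y]\subset F$, so it is a limit of such points and also belongs
  to $U$. Hence $\Gamma\subset U$, and $F=\Gamma\up\subset U\up=U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \emph{Sufficiency.} We have seen that \eqref{eq:repr} defines an
  integer-valued $\sigma$-continuous valuation. It is monotone by
  Proposition~\ref{prp:mono}.

  \smallskip\noindent
  \emph{Necessity.} Put $f(x)=\phi(\{x\})$. For a square $W$ as above,
  let $\A$ be the set of functions on $W$ that are finite integer
  combinations of indicators of convex bodies contained in $W$. Since
  $\1_K\1_L=\1_{K\cap L}$, this is a ring with unit $\1_W$. It
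  therefore contains the indicator $1-\prod_i(1-\1_{C_i})$ of any
  finite union of convex bodies $C_i\subset W$. By
  Lemmas~\ref{lem:invis} and~\ref{lem:cover}, it contains the function
  \[
    x\mapsto\phi(x\dn)=\sum_{j=1}^{\phi(W)}\1_{F_j}(x).
  \]
  Reversing the vertical direction, we see that $x\mapsto\phi(x\up)$
  is also in $\A$. Let $\bar x$ be the projection of $x$ onto the top
  side of $W$. The set $\{x\in W\colon\bar x\in C\}$ is a convex body
  whenever $C$ is, so $x\mapsto\phi(\bar x\dn)$ is in $\A$ too. Since
  $x\dn\cap x\up=\{x\}$ and $x\dn\cup x\up=\bar x\dn$, additivity gives
  \begin{equation}
    \label{eq:split}
    f(x)=\phi(x\dn)+\phi(x\up)-\phi(\bar x\dn),\quad x\in W.
  \end{equation}
  Thus $f|_W\in\A$.

  On the line, $\sum_{i\in\Z}(\1_{[i,i+1]}-\1_{\{i\}})=1$. Using this
  identity in both coordinates, we get
  \[
    f=\sum_Q(-1)^{\dim Q}f\1_Q,
  \]
  where $Q$ runs over the closed squares, closed edges and vertices of
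  the integer grid. By the above, applied to a square $W\supset Q$,
  each $f\1_Q$ is a finite sum of terms $\pm\1_C$ with nonempty convex
  bodies $C\subset Q$. Sorting all terms by sign, we obtain locally
  finite families with $f=\sum_n\1_{C_n^+}-\sum_n\1_{C_n^-}$. The two
  sides of \eqref{eq:repr} now agree on singletons, and so everywhere
  by Proposition~\ref{prp:points}. Admissibility follows from
  Proposition~\ref{prp:mono}.

  Finally, \eqref{eq:ind} says that the valuations given by the two
  pairs agree on singletons, so the last assertion is another
  application of Proposition~\ref{prp:points}.
\end{proof}

The following example shows what is gained by passing from the support
to the sets $F_j$.

\begin{example}
  Let $W=[-1,1]^2$, and let $S_1,S_2,S_3$ be the segments joining the
  origin to $(-1,1)$, $(1,1)$ and $(0,-1)$. As in
  \cite[Example~3.4]{IMV25}, the valuation
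  \[
    \phi(K)=\sum_{i=1}^3\chi(K\cap S_i)-\chi(K\cap\{0\})
  \]
  is monotone, and $\phi(W)=2$. The three outer endpoints form an
  invisibility set in the support, so the bound of
  Lemma~\ref{lem:invis} is false there. On the other hand,
  $\phi(x\dn)=\1_T(x)+\1_I(x)$, where $T=\conv(S_1\cup S_2)$ and
  $I=\{0\}\times[-1,1]$. Thus $F_1=T\cup I$ is a union of two convex
  bodies, and $F_2=T\cap I$ is convex.
\end{example}

\begin{remark}
  The proof also bounds the length of the representation. Let
  $m=\phi(W)$. By \eqref{eq:count} and Lemma~\ref{lem:cover}, the set
  $F_j$ is a union of $m-j+1$ convex bodies for $1\le j\le m$, so
  $\1_{F_j}$ is a sum of fewer than $2^{m-j+1}$ terms $\pm\1_C$. In
  view of \eqref{eq:split}, fewer than $3\cdot2^{m+1}$ terms in
  \eqref{eq:repr} suffice to represent $\phi(\cdot\cap W)$.
\end{remark}

\section{Open problems}
\label{sec:oproblems}

Our argument does not settle the case $d\ge3$, which was raised in
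\cite{IMV25}. Section~\ref{sec:prelim}, the identity \eqref{eq:split}
and the gluing along the grid work in every dimension, but both lemmas
use the plane. In Lemma~\ref{lem:invis}, a vertical hyperplane through
$z$ would meet $K$ in more than the segment $z\dn$. As for
Lemma~\ref{lem:cover}, the size of invisibility sets does not control
the number of convex pieces even for closed star-shaped sets in
$\R^4$, see \cite[Section~3]{CKKMSV}. A positive answer to the
following question would extend Theorem~\ref{thm:main} to $\Rd$.

\begin{openp}
  Let $d\ge3$, let $\phi\colon\Kd\to\Z$ be a monotone
  $\sigma$-continuous valuation, and let $x\dn$ be the vertical segment
  joining a point $x$ of a cube $W$ to its bottom face. Is each set
  $\{x\in W\colon\phi(x\dn)\ge j\}$ a finite union of convex bodies?
\end{openp}

\end{document}
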